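\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\usepackage[margin=25truemm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Mut}{\operatorname{Mut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{On canonical lifting of volume preserving Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$. We show that the group of birational transformations of the plane over $k$ which preserve $d\log x\wedge d\log y$ up to a scalar lifts canonically to $W(k)$, and that the lifting preserves degrees. In every dimension, we show the same for the group generated by monomial maps and mutations. Both results follow from a comparison theorem: relations and degrees in the latter group depend only on the multiplicative relations among the coefficients of the generators, and not on the field. An appendix identifies our lifting modulo $p^2$ with that of Achinger--Zdanowicz.
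\end{abstract}

\tableofcontents

\section*{Introduction}

An ordinary abelian variety over a perfect field $k$ of characteristic $p>0$ has a canonical lift to $W(k)$, due to Serre and Tate, and all its automorphisms lift with it (see \cite{Ka}). Deligne \cite{Del} and Nygaard \cite{Ny} developed the analogous theory for ordinary K3 surfaces. Without ordinarity, automorphisms of K3 surfaces need not lift \cite{EO}.

Achinger and Zdanowicz \cite{AZ} extended the theory to Calabi--Yau varieties modulo $p^2$. They use a lift to $W_2(k)$ which is attached to a Frobenius splitting, and which is local and functorial. The basic problem raised by this construction is whether it continues to $W(k)$. For smooth proper varieties with trivial canonical bundle, Brantner and Taelman \cite{BT} constructed canonical lifts over $W(k)$ under a stronger ordinarity hypothesis. In the logarithmic case, Bernasconi, Brivio, Kawakami and Witaszek \cite{BBKW} lifted globally $F$-split surfaces, including log Calabi--Yau ones, to $W(k)$. Their result concerns one surface at a time.

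The first log Calabi--Yau variety is the torus $\mathbb{G}_m^n$ with the form $\omega=d\log z_1\wedge\cdots\wedge d\log z_n$. It lifts for trivial reasons, and the whole difficulty lies in functoriality. The birational transformations preserving $\omega$ up to a scalar form a large subgroup $\Cr^\omega_n(k)$ of the Cremona group. For $n=2$ and over $\C$, it was studied by Usnich \cite{Us} and Blanc \cite{Bl}. It contains the group $\Mut_n(k)$ generated by the monomial maps and the mutations
\[ z^m\longmapsto z^m(1+cz^u)^{\langle m,v\rangle}\qquad (c\in k^*,\ u \text{ primitive},\ \langle u,v\rangle=0). \]
By the construction of Achinger--Zdanowicz, the maps preserving $\pm\omega$ act on a lift of the function field modulo $p^2$. As far as we know, it was open, even for $n=2$, whether this action comes from an action by birational maps in characteristic zero. Each mutation has many lifts, so the question is whether all the relations which hold in characteristic $p$ can be lifted at once. For the full Cremona group this is impossible (Remark \ref{rem:limits}).

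We answer the question affirmatively for $n=2$, and for $\Mut_n(k)$ in every dimension. Put $K=W(k)[1/p]$. We prove the following.
\begin{enumerate}[(1)]
\item For every $n$, replacing the coefficients of the generators by their Teichm\"uller lifts defines a homomorphism $\Mut_n(k)\to\Mut_n(K)$, $f\mapsto f^\can$. The reduction of $f^\can$ is $f$, and $\deg f^\can=\deg f$ (Theorem \ref{thm:lift1}).
\item For $n=2$, this gives a degree preserving lifting $\Cr_2^\omega(k)\to\Cr_2^\omega(K)$ of the whole group (Theorem \ref{thm:lift2}). A log Calabi--Yau surface with a toric model over $\bar k$ lifts together with its automorphism group (Theorem \ref{thm:surf}).
\end{enumerate}
There is no restriction on $p$. For $n\geq3$ the group $\Mut_n$ is smaller than $\Cr_n^\omega$, and we do not treat the larger group.

The proofs rest on a statement in which Witt vectors play no role (Theorem \ref{thm:comp}): \emph{the group generated by monomial maps and mutations with coefficients in a subgroup $A\subset k^*$, together with its degree function, depends only on the abstract group $A$.} For instance, the degree of a composite of mutations with coefficient $1$ is the same over all fields. This should be compared with the general behavior of Cremona transformations. A finite set of them can be specialized faithfully to a suitable finite field \cite{Co}, but the dynamical degree of a single one may drop at almost all primes \cite{Xi}.

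Two related facts were known. Over $\C$, the automorphism group of a log Calabi--Yau surface with maximal boundary is controlled by a multiplicative period point, by the Torelli theorem of Gross--Hacking--Keel \cite{GHK1}. Periodicity in a cluster pattern with generic coefficients is detected tropically \cite{Na}. We allow arbitrary coincidences among the coefficients, arbitrary dimension and arbitrary characteristic, and we do not require the mutations to preserve a common Poisson structure.

The main tool is a family of valuations $\nu_{w,Q}$ on the Laurent polynomial ring. Here $w$ is a weight and $Q$ is an irreducible Laurent polynomial of weight zero, hence in fewer variables when $w\ne0$. When $Q$ is a binomial, these valuations are the exceptional divisors in the description of mutations by elementary transformations \cite{GHK2}. Our strict transform of a Laurent polynomial is a variant of its mutation in the sense of \cite{ACGK}. The point is that the valuations with $w\neq0$ determine all the cancellation which occurs in a composite of mutations. This permits an induction on the number of variables.

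The article is organized as follows. In Section 1 we compute the effect of a mutation on the valuations $\nu_{w,Q}$. In Section 2 we prove the comparison theorem and (1). In Section 3 we extend Blanc's theorem on generators to all characteristics and prove (2). In the appendix we show that $f^\can$ modulo $p^2$ is the lift given by the construction in \cite{AZ}.

A lattice is a free abelian group of finite rank, and $[c]$ is the Teichm\"uller lift of $c$. We identify a birational self-map with the automorphism which it induces on the function field. This reverses the order of composition, which will not matter.

\section{Preliminaries}

In this section $k$ is an arbitrary field.

\subsection{Monomial isomorphisms and mutations}

Let $M$ be a lattice with dual $N$. We write $z^m$ $(m\in M)$ for the monomials of $k[M]$, and $k(M)$ for its fraction field. The ring $k[M]$ is factorial. We write $P\sim Q$ if $P/Q$ is a unit of $k[M]$.

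\begin{definition}
Let $A$ be a subgroup of $k^*$.
\begin{enumerate}[(1)]
\item A monomial isomorphism with coefficients in $A$ is a $k$-algebra isomorphism $\tau:k[M]\to k[M']$ of the form $\tau(z^m)=\chi(m)z^{\gamma(m)}$, where $\gamma:M\to M'$ is an isomorphism of lattices and $\chi\in\operatorname{Hom}(M,A)$.
\item A binomial with coefficient in $A$ is an element $B=1+cz^u$ with $c\in A$ and $u\in M$ primitive. It is irreducible, because $u$ is part of a basis.
\item For such $B$ and for $v\in N$ with $\langle u,v\rangle=0$, the mutation $\mu_{v,B}$ is defined by
\[ \mu_{v,B}(z^m)=z^mB^{\langle m,v\rangle}. \]
We allow $v$ to be non-primitive or zero.
\item $\Mut(M,k,A)$ is the group of $k$-automorphisms of $k(M)$ generated by the monomial automorphisms and the mutations with coefficients in $A$.
\end{enumerate}
We put $\Mut_n(k,A)=\Mut(\Z^n,k,A)$ and $\Mut_n(k)=\Mut_n(k,k^*)$.
\end{definition}

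The mutation $\mu_{v,B}$ fixes $B$ and is an automorphism of $k[M][1/B]$, with inverse $\mu_{-v,B}$. If $\bar B=1+c^{-1}z^{-u}$, then $B=cz^u\bar B$, and so
\begin{equation}\label{eq:flip}
\mu_{v,B}=\mu_{v,\bar B}\circ\tau,\qquad \tau(z^m)=(cz^u)^{\langle m,v\rangle}z^m .
\end{equation}
Here $\tau$ is a monomial automorphism with coefficients in $A$.

\begin{definition}
Let $\mu=\mu_{v,B}$, and let $P\in k[M]$ be irreducible with $P\not\sim B$. The strict transform of $P$ is
\[ \mu^\sharp P=\mu(P)B^{-a},\qquad a=\ord_B\mu(P). \]
\end{definition}

This is an element of $k[M]$ which is prime in $k[M][1/B]$ and not divisible by $B$. Hence it is irreducible. For a monomial isomorphism $\tau$, we put $\tau^\sharp P=\tau(P)$.

Let $M=\Z^n$, with coordinates $z_1,\dots,z_n$. We denote by $\Cr_n^\omega(k)$ the group of $k$-automorphisms $f$ of $k(M)$ with $f^*\omega\in k^*\omega$. A monomial automorphism multiplies $\omega$ by $\pm1$. A mutation multiplies it by $1+\langle u,v\rangle cz^u/B=1$. Thus $\Mut_n(k)\subset\Cr_n^\omega(k)$.

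For any $k$-automorphism $f$ of $k(M)$, write $f(z_j)=F_j/F_0$, where $F_0,\dots,F_n\in k[M]$ have no common irreducible factor. If $S$ is the union of their Newton polytopes, the degree of $f$ as a birational map of $\PP^n$ is
\begin{equation}\label{eq:deg}
\deg f=\max_{m\in S}\sum_j m_j-\sum_j\min_{m\in S}m_j .
\end{equation}

\subsection{Valuations attached to weights}

For $w\in N$, put $M_w=\{m\in M;\ \langle m,w\rangle=0\}$. For $F\in k[M]$, write $F=\sum_hF_h$, where $F_h$ is the sum of the terms of weight $\langle m,w\rangle=h$. For $F\neq0$, let $\nu_w(F)$ be the least $h$ with $F_h\neq0$, and let $\ini_wF$ be the corresponding $F_h$. We extend $\nu_w$ and $\ini_w$ multiplicatively to $k(M)^*$.

\begin{definition}
For $w\in N$ and an irreducible element $Q\in k[M_w]$, we put
\[ \nu_{w,Q}(F)=\min_h\,(h+\ord_QF_h). \]
\end{definition}

For $w=0$ this is $\ord_Q$. For $w\neq0$ we have $k[M]=k[M_w][t^{\pm1}]$ for a monomial $t$, and $\nu_{w,Q}$ is a Gauss extension of the valuation $\ord_Q$ of $k(M_w)$. So it defines a valuation of $k(M)$ in both cases. This valuation determines $w$, and it determines $Q$ up to a unit. For a binomial $B=1+cz^u$ we have
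\begin{equation}\label{eq:nuB}
\nu_{w,Q}(B)=\begin{cases}1&(Q\sim B),\\ \min\{0,\langle u,w\rangle\}&(Q\not\sim B).\end{cases}
\end{equation}
Note that $Q\sim B$ forces $u\in M_w$. For a monomial isomorphism $\tau$, the definitions give
\begin{equation}\label{eq:mono}
\nu_{w,Q}\circ\tau=\nu_{w\circ\gamma,\,\tau^{-1}Q},\qquad \nu_w\circ\tau=\nu_{w\circ\gamma}.
\end{equation}

\begin{lemma}\label{lem:val}
Let $B=1+cz^u$ and $\mu=\mu_{v,B}$.
\begin{enumerate}[(1)]
\item If $Q\sim B$, then $\nu_{w,Q}\circ\mu=\nu_{w+v,B}$.
\item If $\langle u,w\rangle=0$ and $Q\not\sim B$, then $\nu_{w,Q}\circ\mu=\nu_{w,Q'}$. Here $Q'\in k[M_w]$ is the strict transform of $Q$ under the restriction of $\mu^{-1}$ to $k(M_w)$, which is a mutation of the lattice $M_w$.
\item If $\langle u,w\rangle>0$, then $\nu_{w,Q}\circ\mu=\nu_{w,Q}$, and $\ini_w\mu(F)=\ini_wF$ for all $F\neq0$.
\item If $\langle u,w\rangle\geq0$, then $\nu_w\circ\mu=\nu_w$.
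\end{enumerate}
The case $\langle u,w\rangle<0$ is reduced to (3) and (4) by \eqref{eq:flip} and \eqref{eq:mono}.
\end{lemma}

\begin{proof}
Put $R=k[M][1/B]$.

(1) Write $M=\Z u\oplus M'$. An element of $R$ has a unique expression $F=\sum_{m\in M'}z^mG_m$ with $G_m\in k[z^{\pm u}][1/B]$. For every $w$ with $\langle u,w\rangle=0$, we have
\[ \nu_{w,B}(F)=\min_{m}\,(\langle m,w\rangle+\ord_BG_m). \]
Since $\mu$ replaces $G_m$ by $B^{\langle m,v\rangle}G_m$, the assertion follows.

(2) The element $B$ has weight $0$ and $\ord_QB=0$. So $R$ is graded by $w$, and the formula defining $\nu_{w,Q}$ is valid on $R$. The same holds for $\nu_{w,Q'}$. The automorphism $\mu$ of $R$ preserves the grading and maps $Q'R$ onto $QR$. Hence $\ord_Q\mu(F_h)=\ord_{Q'}F_h$ for all $h$.

(3) Put $\nu=\nu_{w,Q}$. Since $\nu(cz^u)\geq1$, we have $\nu(B)=0$ and $\nu(B^j-1)\geq1$ for all $j\in\Z$. If $G=\sum a_mz^m$ is homogeneous of weight $h$, then
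\[ \mu(G)-G=\sum a_mz^m(B^{\langle m,v\rangle}-1), \]
so $\nu(\mu(G)-G)\geq h+1$. Hence $\nu(\mu(G))\geq h$, and also $\nu(\mu(Q))\geq1$. Now write $F\in k[M]$ as $\sum_hQ^{a_h}G_h$, where $a_h=\ord_QF_h$ and $G_h$ has weight $h$. We obtain $\nu(\mu(F))\geq\min_h(a_h+h)=\nu(F)$. This inequality extends to $R$, because $\mu(B)=B$. It holds for $\mu^{-1}$ too, so it is an equality. The displayed formula also gives $\nu_w(\mu(G)-G)>h$, which proves the assertion on $\ini_w$.

(4) If $\langle u,w\rangle=0$, then $\mu$ preserves the grading of $R$. Otherwise we apply (3).
\end{proof}

\section{Canonical lifting (I)}

In this section we treat the group $\Mut_n$ for arbitrary $n$. In the first two subsections, we fix an abelian group $A$, two fields $k_1,k_2$, and injective homomorphisms $\iota_i:A\to k_i^*$. A monomial isomorphism, a binomial or a mutation with coefficients in $A$ then makes sense over both fields, and we denote its two realizations by the same letter. We proceed in three steps.
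\begin{enumerate}[(1)]
\item We define, by induction on the rank of $M$, when two irreducible Laurent polynomials over $k_1$ and $k_2$ are matched.
\item We show that matched pairs are preserved by strict transforms.
\item We apply this to the universal hyperplane, whose strict transform records a birational map completely.
\end{enumerate}

\subsection{Matched pairs}

We say that non-zero elements $F_1\in k_1[M]$ and $F_2\in k_2[M]$ \emph{agree at the vertices} if they have the same Newton polytope and, at each vertex, their coefficients are $\iota_1(a)$ and $\iota_2(a)$ for some $a\in A$. Equivalently, for every $w\in N$ outside a finite union of hyperplanes, there are $a\in A$ and $m\in M$ with $\ini_wF_i=\iota_i(a)z^m$ for $i=1,2$.

\begin{definition}\label{def:matched}
A pair $P=(P_1,P_2)$ of irreducible elements $P_i\in k_i[M]$ is a matched pair on $M$ if the following conditions hold.
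\begin{enumerate}[(i)]
\item $P_1$ and $P_2$ agree at the vertices.
\item For every non-zero $w\in N$ and every matched pair $Q=(Q_1,Q_2)$ on $M_w$, we have $\nu_{w,Q_1}(P_1)=\nu_{w,Q_2}(P_2)$.
\end{enumerate}
\end{definition}

This is a definition by induction on the rank, since $M_w$ has smaller rank than $M$. There are no matched pairs in rank $0$.

\begin{lemma}\label{lem:basic}
Let $B=1+cz^u$ be a binomial with $c\in A$.
\begin{enumerate}[(1)]
\item If $P$ is a matched pair on $M$, then $P_1\sim B$ if and only if $P_2\sim B$.
\item The two realizations of $B$ form a matched pair on $M$.
\item Monomial isomorphisms with coefficients in $A$ take matched pairs to matched pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $P_1\sim B$. The common Newton polytope is a segment $[m,m+u]$, which has only two lattice points. So $P_i=\iota_i(a)z^m+\iota_i(b)z^{m+u}$ for some $a,b\in A$. Since $\iota_1$ is injective, $b/a=c$, and hence $P_2\sim B$. The converse is symmetric.

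(2) Condition (i) is clear. Condition (ii) follows from \eqref{eq:nuB}, using (1) on $M_w$ when $u\in M_w$.

(3) Condition (i) is clearly preserved. Condition (ii) follows from \eqref{eq:mono} by induction on the rank.
\end{proof}

\subsection{Strict transforms of matched pairs}

\begin{prop}\label{prop:key}
Let $\mu=\mu_{v,B}$ be a mutation of $M$ with coefficient in $A$, and let $P$ be a matched pair on $M$ with $P_1\not\sim B$. Then $(\mu^\sharp P_1,\mu^\sharp P_2)$ is a matched pair.
\end{prop}

\begin{proof}
By Lemma \ref{lem:basic}(1) we have $P_2\not\sim B$, so both strict transforms are defined. We may assume that $v\neq0$. We argue by induction on the rank of $M$, and write $B=1+cz^u$.
\medskip

\noindent{\bf Step 1.} Let $w\neq0$, and let $Q$ be a matched pair on $M_w$. We claim that there are $w'\in N$ and a matched pair $Q'$ on $M_{w'}$ such that
\begin{equation}\label{eq:pull}
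\nu_{w,Q_i}\circ\mu=\nu_{w',Q'_i}\qquad(i=1,2),
\end{equation}
and such that $Q'=(B,B)$ if $w'=0$.

By Lemma \ref{lem:basic}(1), the same case of Lemma \ref{lem:val} applies over both fields. If $Q_i\sim B$, we take $w'=w+v$ and $Q'=(B,B)$, which is matched by Lemma \ref{lem:basic}(2). If $\langle u,w\rangle=0$ and $Q_i\not\sim B$, we take $w'=w$ and the strict transforms in Lemma \ref{lem:val}(2). They are matched by the induction hypothesis for $M_w$. If $\langle u,w\rangle>0$, we take $w'=w$ and $Q'=Q$. If $\langle u,w\rangle<0$, then $\nu_{w,Q_i}\circ\mu=\nu_{w,Q_i}\circ\tau$ with $\tau$ as in \eqref{eq:flip}, and we use \eqref{eq:mono} and Lemma \ref{lem:basic}(3). Only the first case can give $w'=0$.
\medskip

\noindent{\bf Step 2.} By Lemma \ref{lem:val}(1) with $w=0$, we have
\[ \ord_B\mu(P_i)=\nu_{v,B}(P_i). \]
Since $v\neq0$ and $(B,B)$ is matched on $M_v$, condition (ii) for $P$ shows that this integer does not depend on $i$. Call it $a$, so that $\mu^\sharp P_i=\mu(P_i)B^{-a}$ for $i=1,2$.
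\medskip

\noindent{\bf Step 3.} We check (i). By Lemma \ref{lem:val}(3) and \eqref{eq:flip},
\[ \ini_w\mu^\sharp P_i=\begin{cases}\ini_wP_i&(\langle u,w\rangle>0),\\ (cz^u)^{-a}\ini_w\tau(P_i)&(\langle u,w\rangle<0).\end{cases} \]
The pairs $(P_1,P_2)$ and $(\tau P_1,\tau P_2)$ agree at the vertices. Hence so does the pair of strict transforms.
\medskip

\noindent{\bf Step 4.} We check (ii). With the notation of Step 1,
\[ \nu_{w,Q_i}(\mu^\sharp P_i)=\nu_{w',Q'_i}(P_i)-a\,\nu_{w,Q_i}(B). \]
The last term does not depend on $i$, by Lemma \ref{lem:basic}(2). If $w'\neq0$, the first term does not depend on $i$, because $P$ is matched. If $w'=0$, it equals $\ord_BP_i=0$. This completes the proof.
\end{proof}

We call \emph{matched valuations} the pairs $(\nu_w,\nu_w)$, and the pairs $(\nu_{w,Q_1},\nu_{w,Q_2})$ with $Q$ matched on $M_w$. Here $w=0$ is allowed.

\begin{cor}\label{cor:val}
The set of matched valuations is stable under composition with monomial automorphisms and mutations with coefficients in $A$.
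\end{cor}

\begin{proof}
For monomial automorphisms, use \eqref{eq:mono} and Lemma \ref{lem:basic}(3). For a mutation and the pairs $(\nu_w,\nu_w)$, use Lemma \ref{lem:val}(4) and \eqref{eq:flip}. For the other pairs, the argument of Step 1 now applies to $w=0$ as well.
\end{proof}

\subsection{Comparison theorem and lifting theorem (I)}

\begin{theorem}\label{thm:comp}
Let $A$ be an abelian group, and let $\iota_i:A\to k_i^*$ $(i=1,2)$ be injective homomorphisms to the multiplicative groups of two fields. There is a unique group isomorphism
\[ \Phi:\Mut_n(k_1,\iota_1A)\xrightarrow{\ \cong\ }\Mut_n(k_2,\iota_2A) \]
which takes the first realization of each monomial automorphism and each mutation with coefficients in $A$ to its second realization. It satisfies $\deg\Phi(f)=\deg f$ for all $f$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_r$ be monomial automorphisms and mutations with coefficients in $A$, and let $f_i$ be the composite $g_r\circ\cdots\circ g_1$ over $k_i$. The set of generators is closed under inversion. So it suffices to prove that $\deg f_1=\deg f_2$, and that $f_1$ is the identity if and only if $f_2$ is.

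We adjoin variables $\xi_1,\dots,\xi_n$ and work on the lattice $\Z^n\oplus\Z^n$. Each $g_l$ extends to a generator of the same kind which fixes the $\xi_j$. Put $y_j=\xi_jz_j$ and
\[ H_j=1+y_1+\cdots+y_j\qquad(0\le j\le n). \]
The $y_j$ are part of a basis of monomials. For $1\le j<n$, consider the mutation which multiplies $y_j$ and $y_{j+1}$ by $1+y_{j+1}/y_j$ and fixes the other members of this basis. It takes $H_j$ to $H_{j+1}$. Neither $H_j$ nor $H_{j+1}$ is divisible by $1+y_{j+1}/y_j$, so $H_{j+1}$ is the strict transform of $H_j$. Since $H_1$ is a binomial, Proposition \ref{prop:key} shows that $(H_n,H_n)$ is a matched pair.

Now apply $g_1^\sharp,\dots,g_r^\sharp$ to $H_n$ in turn. At each stage the polynomial contains both terms of degree $0$ and terms of degree $1$ in $\xi$. So it is not associated to a binomial in the variables $z_j$, and the next strict transform is defined. We obtain a matched pair
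\[ P_i=F_{i,0}+\sum_{j=1}^n\xi_jF_{i,j},\qquad F_{i,j}\in k_i[\Z^n]. \]
The quotient $P_i/f_i(H_n)$ lies in $k_i(\Z^n)$, so $f_i(z_j)=F_{i,j}/F_{i,0}$. Since $P_i$ is irreducible, $F_{i,0},\dots,F_{i,n}$ have no common irreducible factor. Their Newton polytopes are, up to fixed translations, faces of that of $P_i$. Hence $F_{1,j}$ and $F_{2,j}$ agree at the vertices for each $j$. By \eqref{eq:deg}, $\deg f_1=\deg f_2$.

Suppose that $f_1$ is the identity. Then $F_{1,j}=z_jF_{1,0}$, so $F_{1,0}$ is a unit. Thus $F_{1,0}=\iota_1(a)z^m$ and $F_{1,j}=\iota_1(a)z^mz_j$ for some $a\in A$ and $m\in\Z^n$. By agreement at the vertices and the injectivity of $\iota_1$, we get $F_{2,0}=\iota_2(a)z^m$ and $F_{2,j}=\iota_2(a)z^mz_j$. Hence $f_2$ is the identity. The converse is symmetric.
\end{proof}

Now let $k$ be a perfect field of characteristic $p>0$, and put $K=W(k)[1/p]$. Let $\mathcal{O}\subset K(\Z^n)$ be the localization of $W(k)[\Z^n]$ at the prime ideal $(p)$. Its residue field is $k(\Z^n)$. We say that a $K$-automorphism of $K(\Z^n)$ is a \emph{lift} of $f$ if it maps $\mathcal{O}$ onto itself and induces $f$ on the residue field.

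\begin{theorem}\label{thm:lift1}
There is a unique homomorphism $\Mut_n(k)\to\Mut_n(K)$, $f\mapsto f^\can$, which replaces the coefficients of each monomial automorphism and each mutation by their Teichm\"uller lifts. For every $f$, the map $f^\can$ is a lift of $f$, and $\deg f^\can=\deg f$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:comp} to $A=k^*$, the identity of $k^*$, and the Teichm\"uller map $k^*\to K^*$. If $g$ is a generator, then $g^\can$ maps $W(k)[\Z^n]$ into $\mathcal{O}$ and reduces to the injective map $g$. So it maps $\mathcal{O}$ into $\mathcal{O}$. The same holds for its inverse, and hence $g^\can$ is a lift of $g$. The case of a general $f$ follows by composition.
\end{proof}

In particular, $f^\can$ and $f$ have the same first dynamical degree $\lim_r(\deg f^r)^{1/r}$. We also record a consequence in the opposite direction.

\begin{cor}\label{cor:red}
Let $\zeta$ be a primitive $d$-th root of unity, and let $\mathfrak{p}$ be any maximal ideal of $\Z[\zeta]$ not containing $d$. Then reduction modulo $\mathfrak{p}$ is injective on $\Mut_n(\Q(\zeta),\langle\zeta\rangle)$ and preserves degrees.
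\end{cor}

\begin{proof}
The group $\langle\zeta\rangle$ injects into $(\Z[\zeta]/\mathfrak{p})^*$, and reduction agrees with $\Phi$ on the generators.
\end{proof}

For $d=1$ and $n=2$, this group contains the group generated by $SL_2(\Z)$ and $(x,y)\mapsto(y,(1+y)/x)$. Hence the presentation of the latter group conjectured by Usnich \cite{Us} and proved over $\C$ by Blanc \cite{Bl} is valid over every field.

\section{Canonical lifting (II)}

In this section $n=2$, and we write $x,y$ for the coordinates. We first show that $\Cr_2^\omega(k)=\Mut_2(k)$ when $k$ is algebraically closed. Over $\C$ this is due to Blanc \cite{Bl}. Since we need it in characteristic $p$, we give a proof by a Noether--Fano argument on $\PP^1\times\PP^1$. We then deduce the lifting theorem for the whole group, and for automorphisms of log Calabi--Yau surfaces.

\subsection{Generation by mutations}

In this subsection $k$ is algebraically closed. Put $X=\PP^1\times\PP^1$. The divisor of $\omega$ is $-D$, where $D$ is the sum of the four \emph{sides} $D_{x=0}$, $D_{x=\infty}$, $D_{y=0}$, $D_{y=\infty}$.

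For $f\in\Cr_2^\omega(k)$, regarded as a birational self-map of $X$, let $\Lambda_f$ be the linear system without fixed part obtained by pulling back $|\mathcal{O}(1,1)|$. Put
\[ a(f)=\Lambda_f\cdot\{x=t\},\qquad b(f)=\Lambda_f\cdot\{y=t\}. \]
These are positive integers. For a side $C$, let $m(C)$ be the largest multiplicity of $\Lambda_f$ at a point of $C$.

Any map of the form $(x,y)\mapsto(x,F(x)y)$ with $F\in k(x)^*$ lies in $\Mut_2(k)$, since $F$ is a product of a unit and of powers of binomials. We may also exchange $x$ and $y$ freely.

\begin{lemma}\label{lem:g1}
If $a(f)=1$ or $b(f)=1$, then $f\in\Mut_2(k)$.
\end{lemma}

\begin{proof}
We may assume that $a(f)=1$. The integer $a(f)$ is the sum of the degrees in $y$ of $f^*x$ and $f^*y$. After exchanging the coordinates of the target, we may assume that $\phi=f^*x$ lies in $k(x)$ and that $\psi=f^*y$ has degree $1$ in $y$. Since $f$ is birational, $\phi$ has degree $1$.

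In any characteristic, the logarithmic differential of a function of degree $1$ on $\PP^1$ has poles exactly at the zero and the pole of the function. So the relation $d\log\phi\wedge d\log\psi\in k^*\omega$ gives first $\psi=F(x)y^{\pm1}$, and then $\phi=cx^{\pm1}$. Hence $f\in\Mut_2(k)$.
\end{proof}

\begin{lemma}\label{lem:g2}
If $m(D_{y=0})+m(D_{y=\infty})>a(f)$, there is $g\in\Mut_2(k)$ with $a(f\circ g^{-1})=a(f)$ and $b(f\circ g^{-1})<b(f)$.
\end{lemma}

\begin{proof}
Let the two maxima be attained at $q=(s,0)$ and $q'=(s',\infty)$, where $s,s'\in\PP^1$. We have $s\neq s'$, because a general member of $\Lambda_f$ meets the fiber $\{x=s\}$ properly, with intersection number $a(f)$. Take $\phi\in k(x)$ of degree $1$ with its pole at $s$ and its zero at $s'$, and put $g(x,y)=(x,\phi(x)y)$.

The map $g$ preserves the first projection, so $a(f\circ g^{-1})=a(f)$. A general curve $\Gamma=\{\phi(x)y=t\}$ has bidegree $(1,1)$ and passes through $q$ and $q'$. The integer $b(f\circ g^{-1})$ is the degree of the moving part of $\Lambda_f|_\Gamma$. It is therefore at most
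\[ a(f)+b(f)-m(D_{y=0})-m(D_{y=\infty})<b(f).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:g3}
If $a(f),b(f)\geq2$, then $m(D_{y=0})+m(D_{y=\infty})>a(f)$ or $m(D_{x=0})+m(D_{x=\infty})>b(f)$.
\end{lemma}

\begin{proof}
Let $X_r\to\cdots\to X_0=X$ be obtained by blowing up base points of $\Lambda_f$ successively, until $f$ becomes a morphism $\rho:X_r\to X$. Let $\Lambda_j$ be the strict transform of $\Lambda_f$ on $X_j$, and let $-D_j$ be the divisor of $\omega$ on $X_j$.

We first show by induction that $D_j$ is a reduced effective divisor with normal crossings, and that it contains all base points of $\Lambda_j$. Assume the first property for $D_j$, and let $q\notin D_j$ be a base point. Then $\omega$ vanishes along every curve of $X_r$ lying over $q$. The last such curve to be created is not contracted by $\rho$. Since $\rho^*\omega\in k^*\omega$, the order of $\omega$ along it is $0$ or $-1$, a contradiction. So the center of the next blow-up lies on $D_j$. If it is a smooth point of $D_j$, then $D_{j+1}$ is the strict transform of $D_j$. If it is a node, then $D_{j+1}$ is the reduced total transform. This completes the induction.

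Next, $m(C)\geq1$ for every side $C$. Indeed, $\omega$ has a pole along the strict transform $C_r$ of $C$. So $\rho$ contracts $C_r$ or maps it birationally onto a side, and $\Lambda_r\cdot C_r\leq1$. As $\Lambda_f\cdot C\geq2$, there is a base point on $C$.

Suppose that both inequalities in the statement fail. Then there is a divisor $G_0=\sum_Cg_CC$, supported on the sides and linearly equivalent to $\Lambda_f$, with $g_C\geq m(C)$. If $X_{j+1}\to X_j$ is the blow-up of a point of multiplicity $m_j$, with exceptional curve $E$, let $G_{j+1}$ be the pullback of $G_j$ minus $m_jE$. Then $G_j$ is linearly equivalent to $\Lambda_j$ for all $j$. We claim:
\medskip

\noindent$(*)$ \ $G_j$ is effective. The coefficient in $G_j$ of a component $C$ of $D_j$ is at least $1$, and at least the multiplicity of $\Lambda_j$ at every point of $C$.
\medskip

\noindent This holds for $j=0$. Assume it for $j$. The center lies on a component of $D_j$, whose coefficient is at least $m_j$, so $G_{j+1}$ is effective. The multiplicities of $\Lambda_{j+1}$ at points of $E$ are at most $m_j$, so the condition persists for the old components. If $E$ is a component of $D_{j+1}$, the center lies on two components of $D_j$. The coefficient of $E$ is then at least $2m_j-m_j=m_j\geq1$. This proves $(*)$.

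In particular $G_r\geq D_r$. Since $\Lambda_r\sim\rho^*\mathcal{O}(1,1)$ is nef, we obtain
\[ 2=\Lambda_r\cdot G_r\geq\Lambda_r\cdot D_r=-\rho^*\mathcal{O}(1,1)\cdot K_{X_r}=4, \]
which is absurd.
\end{proof}

\begin{prop}\label{prop:gen}
For every algebraically closed field $k$, we have $\Cr_2^\omega(k)=\Mut_2(k)$.
\end{prop}

\begin{proof}
We use induction on $a(f)+b(f)$. If Lemma \ref{lem:g1} does not apply, then Lemma \ref{lem:g3} does. After exchanging $x$ and $y$ if necessary, Lemma \ref{lem:g2} lowers $a(f)+b(f)$.
\end{proof}

\subsection{Comparison theorem and lifting theorem (II)}

\begin{theorem}\label{thm:comp2}
Let $k_1,k_2$ be algebraically closed fields. Every injective (resp.\ bijective) homomorphism $k_1^*\to k_2^*$ induces a degree preserving injective (resp.\ bijective) homomorphism $\Cr_2^\omega(k_1)\to\Cr_2^\omega(k_2)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:comp} with Proposition \ref{prop:gen}.
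\end{proof}

\begin{theorem}\label{thm:lift2}
Let $k$ be a perfect field of characteristic $p>0$, and put $K=W(k)[1/p]$. There is an injective homomorphism
\[ \Cr_2^\omega(k)\to\Cr_2^\omega(K),\qquad f\mapsto f^\can, \]
such that $f^\can$ is a lift of $f$ and $\deg f^\can=\deg f$. It is the restriction of the homomorphism of Theorem \ref{thm:lift1} for $\bar k$.
\end{theorem}

\begin{proof}
Put $K'=W(\bar k)[1/p]$. By Proposition \ref{prop:gen} and Theorem \ref{thm:lift1}, we have such a homomorphism $\Cr_2^\omega(\bar k)\to\Cr_2^\omega(K')$. It commutes with the action of $\operatorname{Gal}(\bar k/k)$ on coefficients, as one checks on the generators.

If $f$ is defined over $k$, the functions $f^\can(x)$ and $f^\can(y)$ are therefore Galois invariant. Write each of them as a reduced fraction of polynomials, with the leading coefficient of the denominator equal to $1$ for a fixed monomial order. This expression is unique, so its coefficients lie in the fixed field $K$ of $K'$. The same holds for $f^{-1}$. Hence $f^\can\in\Cr_2^\omega(K)$, and it is a lift of $f$. Degrees are not changed by field extension, and injectivity holds because $f^\can$ reduces to $f$.
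\end{proof}

\begin{cor}
For every countable field $k$, of any characteristic, $\Cr_2^\omega(k)$ embeds into $\Cr_2^\omega(\bar\Q)$ with preservation of degrees. In particular, the degree sequence of an element of $\Cr_2^\omega$ over an arbitrary field also occurs over $\bar\Q$.
\end{cor}

\begin{proof}
The divisible group $\bar k^*$ is the direct sum of a subgroup of $\Q/\Z$ and a $\Q$-vector space of at most countable dimension. So it embeds into $\bar\Q^*$, and Theorem \ref{thm:comp2} applies. Any single map is defined over a countable field.
\end{proof}

\begin{rem}\label{rem:limits}
\begin{enumerate}[(1)]
\item The full Cremona group does not lift. In characteristic $p$ it contains the infinite elementary abelian $p$-group of the maps $(x,y+F(x))$. In characteristic zero, elementary abelian subgroups of the plane Cremona group have rank at most $4$ \cite{Be}.
\item By D\'eserti \cite{Des}, every automorphism of the complex plane Cremona group is the composite of an inner automorphism and a field automorphism. Theorem \ref{thm:comp2} gives automorphisms of $\Cr_2^\omega(\C)$ which do not arise in this way. Indeed, take an automorphism of $\C^*$ which fixes $3$ and sends $2$ to a transcendental number $t$. It sends the map $(2x,3y)$ to $(tx,3y)$. These maps are not conjugate, because all eigenvalues of the first on $\C(x,y)$ are rational.
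\item For $n\geq3$ and $k$ algebraically closed, $\Mut_n(k)\neq\Cr_n^\omega(k)$. A prime divisor of the torus which an element of $\Mut_n(k)$ sends to the boundary is birational to the zero set of a binomial, hence rational. This fails for $z_3\mapsto z_3F(z_1,z_2)$ when $F$ defines a curve of positive genus. We do not know whether $\Cr_n^\omega(k)$ lifts for $n\geq3$.
\end{enumerate}
\end{rem}

\subsection{Automorphisms of log Calabi--Yau surfaces}

Let $k$ be algebraically closed of characteristic $p>0$. Let $\bar Y$ be a smooth projective toric surface, and let $\Sigma\subset N$ be the set of primitive generators of the rays of its fan. For $w\in\Sigma$, fix a generator $u_w$ of $M_w$, and put $B_{w,c}=1+cz^{u_w}$ for $c\in k^*$. Let $e(w,c)$ be non-negative integers, almost all zero.

Blow up $e(w,c)$ times the point $B_{w,c}=0$ on the successive strict transforms of the toric divisor attached to $w$. Let $Y$ be the resulting surface, and let $D_Y$ be the strict transform of the toric boundary. The pairs $(Y,D_Y)$ are the log Calabi--Yau surfaces with a toric model in the sense of \cite{GHK1}. Carrying out the same construction over $W(k)$, with $[c]$ in place of $c$, we obtain a smooth projective lift $(\mathcal{Y},\mathcal{D})$.

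\begin{theorem}\label{thm:surf}
For every $f\in\operatorname{Aut}(Y,D_Y)$, the map $f^\can$ is an automorphism of $(\mathcal{Y},\mathcal{D})$. Hence the restriction map $\operatorname{Aut}(\mathcal{Y},\mathcal{D})\to\operatorname{Aut}(Y,D_Y)$ is a split surjection.
\end{theorem}

\begin{proof}
The divisor of $\omega$ on $Y$ is $-D_Y$, so $f\in\Cr_2^\omega(k)$ and $f^\can$ is defined. We use Section 2 with $k_1=k$, $k_2=K$, $A=k^*$ and the Teichm\"uller map.

The prime divisors of $Y$, and those of $\mathcal{Y}_K$, correspond to the following valuations: the \emph{interior} ones $\nu_{0,P}$, and the \emph{boundary} ones $\nu_w$ and $\nu_{jw,B_{w,c}}$, where $w\in\Sigma$ and $1\leq j\leq e(w,c)$. By Lemma \ref{lem:basic}(1), for a pair of matched valuations, the first is a divisor of $Y$ if and only if the second is a divisor of $\mathcal{Y}_K$. Every boundary divisor of $\mathcal{Y}_K$ belongs to such a pair.

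Write $f$ as a product of generators, and apply their lifts in turn to the valuation of a prime divisor of $\mathcal{Y}_K$. If it belongs to a pair of matched valuations, its final image is a divisor of $\mathcal{Y}_K$, by Corollary \ref{cor:val} and because $f$ is an automorphism of $Y$. If it does not, it is interior. By Corollary \ref{cor:val} it never becomes $\nu_{0,B}$ for a binomial with Teichm\"uller coefficient, so it stays interior by Lemma \ref{lem:val}(2). The same applies to $f^{-1}$. Since $f^\can$ also preserves $\mathcal{O}$, it is an isomorphism in codimension one of $\mathcal{Y}$.

The boundary divisors generate $\operatorname{Pic}Y$. Choose a combination $L$ of them which is ample, and let $\mathcal{L}$ be the same combination on $\mathcal{Y}$. It is relatively ample. For a boundary divisor $E$, the divisors $f^*E$ and $(f^\can)^*E$ correspond to matched valuations. Either they are the same boundary divisor, or they are interior and given by a matched pair $(P_1,P_2)$. In the latter case, $P_1$ and $P_2$ have the same order along each boundary divisor, by Definition \ref{def:matched}. So in both cases the two divisors are linearly equivalent to the same combination of boundary divisors.

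The special fiber is a principal divisor on $\mathcal{Y}$. It follows that the line bundle of $(f^\can)^*\mathcal{L}$ restricts on $Y$ to that of $f^*L$, and so it is relatively ample. Thus $f^\can$ identifies the section rings of two relatively ample divisors, and hence is an automorphism of $\mathcal{Y}$. It preserves $\mathcal{D}$, because it preserves $\omega$ up to sign, and it restricts to $f$.
\end{proof}

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{\Alph{section}.\arabic{theorem}}

\section{Compatibility with the construction of Achinger--Zdanowicz}

Let $k$ be a perfect field of characteristic $p>0$, and put $E=k(\Z^n)$. We recall the lift modulo $p^2$ used in \cite{AZ}. Let $m$ run over representatives of $\Z^n/p\Z^n$, including $0$. Then $E=\bigoplus_mE^pz^m$, and we define a Frobenius splitting by
\[ \sigma\Big(\sum_ma_m^pz^m\Big)=a_0 . \]
The set $I=V(\operatorname{Ker}\sigma)$ is an ideal of $W_2(E)$. Put $\tilde E=W_2(E)/I$.

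In $\tilde E$ we have $V(a)=p[\sigma(a)]$. Hence $\tilde E/p\tilde E=E$, and $b\mapsto p[b]$ is a bijection $E\to p\tilde E$. It follows that the $W_2(k)$-algebra map
\[ \theta:\mathcal{O}/p^2\mathcal{O}\to\tilde E,\qquad z^m\mapsto[z^m], \]
is an isomorphism.

The Cartier operator satisfies $C(a\omega)=\sigma(a)\omega$. So an automorphism $f$ of $E$ with $f^*\omega=\pm\omega$ commutes with $\sigma$, and $W_2(f)$ induces an automorphism $\tilde f$ of $\tilde E$.

\begin{theorem}
For every $f\in\Mut_n(k)$, we have $\theta\circ f^\can=\tilde f\circ\theta$.
\end{theorem}

\begin{proof}
It suffices to check the equality for a generator $f$ and on the monomials $z^m$. For a monomial automorphism, it follows from the multiplicativity of Teichm\"uller lifts. For a mutation, it reduces to the equality $[1+t]=1+[t]$ in $\tilde E$, where $t=cz^u$. In $W_2(E)$ we have
\[ [1+t]-1-[t]=V\Big(\sum_{i=1}^{p-1}\frac1p\binom pi t^i\Big). \]
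Since $u$ is primitive, $iu\notin p\Z^n$ for $0<i<p$. So each $t^i$ lies in $\operatorname{Ker}\sigma$, and the right hand side lies in $I$.
\end{proof}

Thus Theorems \ref{thm:lift1} and \ref{thm:lift2} continue the canonical action modulo $p^2$ to an action by birational maps over $W(k)$.

\end{document}
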